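# A sharp existence criterion for Markovian equilibria with asymmetric information and risk averse market makers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çetin and Danilova constructed an equilibrium of the continuous-time Kyle model with risk averse market makers by solving a forward–backward system. They assumed that the asset value $V$ is a bounded, smooth and strictly increasing function of a normal random variable. We allow an arbitrary distribution and prove that the system is solvable if and only if the cumulant generating function of $V$ satisfies an explicit Gaussian integrability condition. The critical tail is $\exp(-\sqrt2\,\kappa\,v\sqrt{\log v})$, where $\kappa$ is the product of the effective risk aversion and the volatility of noise trading. The same condition characterises the existence of a Markovian equilibrium in which the market makers' utility is a local martingale. The utility is a true martingale for every sub-Gaussian $V$ and never for Poisson $V$. For lognormal $V$ there is no Markovian equilibrium in either sense.

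## 1. Introduction

In this paper we determine which distributions of the fundamental value are compatible with a Markovian equilibrium when market makers are risk averse. An informed trader who knows the value $V$ of an asset trades alongside noise traders with volatility $\sigma$. The total demand $Y$ is absorbed, at a price $H(t,Y_t)$, by $N$ competing market makers with absolute risk aversion $\rho$.

The model originates with Kyle [12] and Back [1], whose market makers are risk neutral. Subrahmanyam [16] introduced their risk aversion in one period. Çetin and Danilova [4] treated continuous time by means of the system

$$H_t+\tfrac{\sigma^2}{2}H_{yy}=0,\tag{1.1}$$

$$dY_t=\sigma\,d\beta_t-\tfrac{\sigma^2\rho}{2N}Y_tH_y(t,Y_t)\,dt,\qquad Y_0=0,\tag{1.2}$$

$$V\overset d=H(1,Y_1),\tag{1.3}$$

where $\beta$ is a Brownian motion. Their main result, [4, Theorem 4.1], gives a solution when $V=f(\eta)$, with $\eta$ standard normal and $f$ bounded, strictly increasing and continuously differentiable. For normal $V$ the system also has an explicit linear solution; cf. [5].

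Subsequent work on risk aversion has concerned related but different systems. Back, Cocquemas, Ekren and Lioui [2] study dealers who price at marginal utility. They prescribe the risk neutral law of $V$ and derive the physical one. Bose and Ekren [3] solve a forward–backward system for a risk averse insider, assuming small risk aversion and a strongly log-concave or compactly supported law. We know of no earlier extension of the existence theorem for (1.1)–(1.3) to a general class of unbounded or singular laws, and of no nonexistence result.

Let $K(y)=\log\mathbb E[e^{yV}]$ and $\kappa=\rho\sigma/N$. We prove in Theorem 4.1 that (1.1)–(1.3) has a solution **if and only if**

$$\mathbb E\,\big|K\big(\kappa(x+\eta)\big)\big|<\infty\qquad\text{for every }x\in\mathbb R.\tag{1.4}$$

No regularity of the law of $V$ is needed. In terms of tails, put

$$\ell=\liminf_{v\to\infty}\frac{-\log\mathbb P(|V|>v)}{v\sqrt{\log v}}.$$

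Then the system is solvable if $\ell>\sqrt2\kappa$ and is not solvable if $\ell<\sqrt2\kappa$. Thus bounded, normal and Poisson values are allowed at every level of risk aversion, while exponential and lognormal values are excluded at every level.

The estimates in [4] are exponential in $\|f\|_\infty$, so they do not survive the removal of a truncation. We replace them by a two-sided comparison between $K$ and the primitive of $H(1,\cdot)$. One side comes from a supermartingale. The other is a lower bound on the tails of $Y_1$, obtained by reversing time as in Siegmund duality [15]. Its error is sublinear in the size of $H$, and this yields an a priori bound that depends only on $K$.

Theorem 5.2 then shows that (1.4) is necessary and sufficient for a Markovian equilibrium in which the market makers' utility is a local martingale. Theorem 5.3 shows that the utility is a true martingale, as required in [4], whenever $K(y)=O(y^2\log|y|)$.

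Section 2 sets up the market, and Section 3 derives the conditions that an equilibrium must satisfy. Section 4 proves the main result. Section 5 constructs the equilibrium, and Section 6 lists what remains open.

## 2. Market structure

Let $V$ be a nonconstant real random variable with law $\mu$, and let $B$ be an independent standard Brownian motion on $[0,1]$. We write $\mathbb E^v$ for expectation given $V=v$. There are three types of agents.

1. Noise traders have cumulative demand $\sigma B$.
2. A risk neutral insider knows $V$ and has cumulative demand $X$.
3. There are $N\ge2$ market makers with utility $U(x)=-e^{-\rho x}$. They observe $Y=X+\sigma B$, whose augmented filtration is $\mathcal F^M$, and quote $S_t=H(t,Y_t)$.

**Definition 2.1.** A *pricing rule* is a function $H\in C^{1,2}([0,1)\times\mathbb R)$ with $H_y>0$.

The insider can infer $B$ from prices, so we give her the filtration generated by $V$ and $B$.

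**Definition 2.2.** A *strategy* is a process $X_t=\int_0^t\alpha_s\,ds$, where $\alpha$ is progressively measurable and $\int_0^1|\alpha_s|ds<\infty$. It is *admissible* given $V=v$ if $\mathbb E^v\int_0^1S_t^2dt<\infty$ and the wealth $W^X=\int_0^1(v-S_t)\,dX_t$ is well defined and has an integrable negative part.

The gain of each market maker is $G_t=-\frac1N\int_0^tY_s\,dS_s$ for $t<1$, and $G_1=G_{1-}+Y_1(S_{1-}-V)/N$.

**Definition 2.3.** A pair $(H,X)$ is a *local equilibrium* if the following hold.

1. For $\mu$-almost every $v$, $X$ is admissible and maximises $\mathbb E^v[W^X]$ among admissible strategies, and this maximum is finite.
2. $U(G)$ is an $\mathcal F^M$-local martingale on $[0,1)$.

It is an *equilibrium* if, in addition, $U(G)$ is a martingale on $[0,1]$.

These definitions follow [4], with optimality required for almost every $v$ because $\mu$ is arbitrary. In [4] it is also required that $H(1,\sigma B_1)$ and $H(\cdot,\sigma B)$ be square integrable. Our nonexistence results do not need this, and the equilibria of Theorem 5.3 satisfy it.

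## 3. Characterisation of equilibrium

Replace $X,Y,V$ and $H(t,y)$ by $X/\sigma,Y/\sigma,\kappa V$ and $\kappa H(t,\sigma y)$. We may and do assume from now on that $\sigma=\rho/N=1$. Then $U(G_t)=-\exp\int_0^tY\,dS$, and the system reads

$$H_t+\tfrac12H_{yy}=0,\tag{3.1}$$

$$dY_t=d\beta_t-\tfrac12Y_tH_y(t,Y_t)\,dt,\qquad Y_0=0,\tag{3.2}$$

$$V\overset d=H(1,Y_1).\tag{3.3}$$

In a *solution*, $H$ belongs to $C^{1,2}([0,1)\times\mathbb R)$ and is nondecreasing in $y$, and $H(1,\cdot)$ is its boundary function, which we now describe.

Let $\mathcal G$ be the class of functions $g$ with $\int|g(y)|e^{r|y|-y^2/2}dy<\infty$ for all $r>0$. It is stable under shifts, reflection and multiplication by polynomials. Condition (1.4) says that $K\in\mathcal G$. Equivalently, $K^*(y):=\log\mathbb E e^{|yV|}$ belongs to $\mathcal G$, because

$$|K(y)|\le K^*(y)\le\log2+|K(y)|+|K(-y)|.$$

Let $\mathcal M$ be the set of right-continuous nondecreasing functions in $\mathcal G$. Given $h\in\mathcal M$, put $\nu=dh$ and

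$$H(t,y)=\mathbb Eh(y+B_{1-t}),\qquad \Gamma(t,y)=\mathbb E\int_0^{y+B_{1-t}}h(z)\,dz,\qquad a=H_y,\qquad\phi=yH-\Gamma .$$

We call $H$ the *heat extension* of $h$. These functions are smooth for $t<1$. On $[0,1]\times\mathbb R$, $\Gamma$ is continuous and $H,\phi$ are locally bounded. Moreover, $H$ is continuous at $(1,z)$ whenever $h$ is continuous at $z$. With $q(\tau,\cdot)$ the $N(0,\tau)$ density,

$$a(t,y)=\int q(1-t,y-z)\,\nu(dz)\le\frac{a(0,y)}{\sqrt{1-t}},\tag{3.4}$$

$$\Gamma_y=H,\quad\Gamma_t=-\tfrac12a,\quad\phi_y=ya,\quad\phi_t=\tfrac12(a-ya_y),\quad\phi_t+\tfrac12\phi_{yy}=a.\tag{3.5}$$

The function $\bar\Gamma(y)=\Gamma(1,y)+\Gamma(1,-y)$ is nonnegative, and convexity gives

$$s\,\nu([-r,r])\le\bar\Gamma(r+s),\qquad r,s>0.\tag{3.6}$$

Every nondecreasing solution of (3.1) is the heat extension of some $h\in\mathcal M$. Indeed, by Widder's theorem [17], the nonnegative solution $H_y$ has the representation in (3.4) for $0<t<1$, for some measure $\nu$. Fatou's lemma shows that the integral is also finite at $t=0$, so a distribution function $h$ of $\nu$ lies in $\mathcal M$. The difference between $H$ and the heat extension of $h$ solves (3.1) and does not depend on $y$. It is therefore a constant, which we absorb in $h$.

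We shall use the following criterion [13, Theorem 7.7]. Suppose that $dY=d\beta+b(t,Y)dt$ and that $\int_0^Tb^2dt<\infty$ almost surely along both $Y$ and $\beta$. Then the law of $Y$ on $[0,T]$ is equivalent to Wiener measure, with the Girsanov density.

The necessity of the heat equation for pricing rules is known in several settings [6, 7, 8]. We give a perturbation proof suited to our definitions.

**Proposition 3.1.** *In a local equilibrium, $H$ solves (3.1), and $Y$ solves (3.2) for an $\mathcal F^M$-Brownian motion $\beta$.*

*Proof.* Let $J$ be a $C^{1,2}$ function with $J_y=H$, and put $g=J_t+\frac12J_{yy}$. For any strategy and $T<1$, Itô's formula gives

$$\int_0^T(v-S)\,dX=J(0,0)+vY_T-J(T,Y_T)+\int_0^Tg(t,Y_t)\,dt+\int_0^T(S-v)\,dB.\tag{3.7}$$

Take $J=\int_0^yH\,dx$, so that $g_y=H_t+\frac12H_{yy}$. Fix $v$ for which $X$ is optimal, and set

$$\Lambda_t=\int_0^t|\alpha_s|\,ds+\int_0^t\!\!\int_0^s\frac{|B_s-B_r|^8}{(s-r)^4}\,dr\,ds .$$

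This process is finite, adapted and absolutely continuous. By the Garsia–Rodemich–Rumsey inequality [10], $|Y_t|\le\Lambda_t+C\Lambda_t^{1/8}$.

Let $s<T<1$, $F\in\mathcal F^B_s$, $\zeta\in C_c^1((s,T))$ and $\chi\in C_c^1(\mathbb R)$. Put $\psi_t=\mathbf 1_F\zeta(t)\chi(\Lambda_t)$. On $\{\psi\ne0\}$, $Y$ is bounded by a constant. Hence, by (3.7), $X+\varepsilon\psi$ is admissible and changes the expected wealth by

$$\mathbb E^v\int_0^T\big[g(t,Y_t+\varepsilon\psi_t)-g(t,Y_t)\big]dt .$$

Optimality yields $\mathbb E^v\int g_y(t,Y_t)\psi_t\,dt=0$. As $\zeta$ is arbitrary, continuity gives $\mathbb E^v[\mathbf 1_F\chi(\Lambda_s)g_y(s,Y_s)]=0$. As $F,\chi$ and $s$ are arbitrary, $g_y(t,Y_t)=0$ for all $t<1$, almost surely. In particular, $dS=H_y\,dY$.

By Stricker's theorem [14, Chapter II], $Y=\beta+A$ in $\mathcal F^M$, with $\beta$ a Brownian motion and $A$ continuous and of finite variation. Since $U(G)$ is a local martingale,

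$$YH_y\,(dA+\tfrac12YH_y\,dt)=0.$$

The zero set of $Y$ has Lebesgue measure zero. Thus $\int\mathbf 1_{\{Y=0\}}dY=0$, and $dA$ does not charge that set. This proves (3.2). By the criterion above, $Y_t$ has full support for $0<t<1$. Hence $g_y\equiv0$. ∎

The next statement is Back's optimality criterion [1], in the convex form used in [2].

**Proposition 3.2.** *Let $H$ be the heat extension of $h\in\mathcal M$. Every admissible strategy satisfies*

$$\mathbb E^v[W^X]=\Gamma(0,0)+\mathbb E^v[vY_1-\Gamma(1,Y_1)].$$

*A strategy with $\mathbb E^v\int_0^1S_t^2dt<\infty$ is admissible if $vY_1-\Gamma(1,Y_1)$ is constant. It is admissible and optimal if $h(Y_1)=v$.*

*Proof.* Take $J=\Gamma$ in (3.7), so that $g=0$, and let $T\to1$. The stochastic integral is a square integrable martingale. Finally, any $z$ with $h(z)=v$ maximises the concave function $vz-\Gamma(1,z)$. ∎

## 4. The main result and its proof

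**Theorem 4.1.** *The system (3.1)–(3.3) has a solution if and only if $K\in\mathcal G$. Every solution has the following properties.*

1. *We have $0<H_y(t,y)\le H_y(0,y)/\sqrt{1-t}$. The process $Y$ is the unique strong solution of (3.2), and its law is equivalent to Wiener measure on $C[0,1]$.*
2. *Given $Y_t=y$, the variable $Y_1$ has a density $p(t,y;z)$. For almost every $z$ it is positive and $C^{1,2}$ in $(t,y)\in[0,1)\times\mathbb R$.*
3. *There is a constant $C$ such that, for all $y\in\mathbb R$ and $0<\varepsilon\le\frac12$,*

$$\frac{K((1-\varepsilon)y)}{1-\varepsilon}-\frac C\varepsilon\le\int_0^yH(1,z)\,dz\le\frac{K((1+\varepsilon)y)}{1+\varepsilon}+\frac{C(1+y^4)}\varepsilon.\tag{4.1}$$

The proof rests on four lemmata, in which $h\in\mathcal M$ is arbitrary and (3.3) is not assumed. For the solution $Y$ of (3.2), write

$$S_t=H(t,Y_t),\qquad K_h(y)=\log\mathbb Ee^{yh(Y_1)},\qquad Z_t=\int_0^tY_s\,a(s,Y_s)\,d\beta_s .$$

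By (3.5),

$$\phi(t,Y_t)=\phi(0,0)+Z_t-\tfrac12\langle Z\rangle_t+\int_0^ta(s,Y_s)\,ds.\tag{4.2}$$

**Lemma 4.1.** *Equation (3.2) has a unique strong solution on $[0,1]$. It satisfies $\sup|Y|\le2\sup|\beta|$, and its law is equivalent to Wiener measure. If $h_n\in\mathcal M$, $h_n\to h$ almost everywhere and $|h_n|\le g\in\mathcal G$, then the corresponding solutions converge uniformly to $Y$, almost surely.*

*Proof.* The drift is locally Lipschitz for $t<1$, so the equation can be solved path by path. The drift points towards zero. Hence $|Y_t|\le|\beta_t-\beta_s|$, where $s$ is the last zero of $Y$ before $t$. By (3.4), the drift along a path is $O((1-t)^{-1/2})$, so $Y$ extends continuously to $t=1$.

The local martingale $H(t,\beta_t)$ has bounded paths, so $\int_0^1a^2(t,\beta_t)\,dt<\infty$. By (4.2), $Z-\frac12\langle Z\rangle$ also has bounded paths. It would tend to $-\infty$ on $\{\langle Z\rangle_1=\infty\}$, so $\langle Z\rangle_1<\infty$. The criterion of Section 3 now gives equivalence.

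For the last claim, $a_n(t,y)=\int h_n(z)\,\partial_yq(1-t,y-z)\,dz$ converges to $a$ locally uniformly on $[0,1)\times\mathbb R$, by dominated convergence. Gronwall's inequality gives uniform convergence of the paths on $[0,T]$ for each $T<1$. By (3.4), the drift integrals over $[T,1]$ are $O(\sqrt{1-T})$, uniformly in $n$. ∎

In particular, $Y_1$ is almost surely a continuity point of $h$, and $S_t\to h(Y_1)$ as $t\to1$.

**Lemma 4.2.** *There is a constant $C_h$ such that, for $t\in[0,1]$, $y\in\mathbb R$ and $0<\varepsilon<1$,*

$$\log\mathbb Ee^{(1-\varepsilon)yS_t}\le(1-\varepsilon)\Gamma(t,y)+C_h+\frac1{2\varepsilon}.$$

*In particular, $\sup_t\mathbb ES_t^2<\infty$.*

*Proof.* Put $\theta=1-\varepsilon$. By (4.2),

$$\theta\phi(t,Y_t)=\theta\phi(0,0)+\theta Z_t-\tfrac{\theta^2}2\langle Z\rangle_t+\theta\int_0^t\big(a-\tfrac\varepsilon2Y_s^2a^2\big)ds .$$

The last integrand is at most $1/(2\varepsilon)$ when $|Y_s|\ge1$. Otherwise it is at most $(1-s)^{-1/2}\sup_{|x|\le1}a(0,x)$. Since the stochastic exponential of $\theta Z$ is a supermartingale,

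$$\log\mathbb Ee^{\theta\phi(t,Y_t)}\le C_h+\frac1{2\varepsilon}.$$

Convexity of $\Gamma(t,\cdot)$ gives $yH(t,x)\le\Gamma(t,y)+\phi(t,x)$, which proves the claim for $t<1$. Fatou's lemma covers $t=1$. ∎

The reverse inequality is the central estimate. Define

$$n(x)=\int e^{-(x-z)^2}\nu(dz),\qquad M=1+\int e^{-z^2/2}\nu(dz),\qquad m(y)=|y|+2+M+\sup_{|x|\le|y|+2}n(x).$$

Since $z^2/2\le(x-z)^2+x^2$, we have $n(x)\le Me^{x^2}$. Thus, with an absolute constant $C$,

$$\log m(y)\le C(1+y^2+\log M).\tag{4.3}$$

**Lemma 4.3.** *There is an absolute constant $C_0$ such that, for $y\in\mathbb R$ and $0<\varepsilon\le1$,*

$$(1+\varepsilon)\Gamma(1,y)\le K_h((1+\varepsilon)y)+C_0\Big((1+y^2)M^{2/3}+\frac{\log^2m(y)}\varepsilon\Big).$$

*Proof.* By reflection we may assume $y\ge0$. Set

$$\theta=1+\varepsilon,\quad R=y+2,\quad m=m(y),\quad\tau_0=m^{-12},\quad\delta=\tfrac14M^{-2/3},\quad b=\frac{2(R+1)}\delta .$$

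Then $m\ge\max(3,R,M)$ and $\tau_0\le\delta/2$. A hat denotes reversed time, so that $\hat a(\tau,u)=a(1-\tau,u)$, and similarly for the other functions.

*Step 1: Heat kernel estimates.* Let $0<\tau\le\frac14$ and $|u|\le R$. By (3.4) and (3.5),

$$\hat a(\tau,u)\le\frac{n(u)}{\sqrt\tau},\qquad0\le\hat\Gamma(\tau,u)-\Gamma(1,u)\le n(u)\sqrt\tau.\tag{4.4}$$

We also need a gradient bound in the spirit of Hamilton [11]. Put $L=4\sqrt{\log m}$ and $w=|u-z|/\sqrt\tau$. Then

$$|\hat a_u|\le\tau^{-1/2}\int w\,q(\tau,u-z)\,\nu(dz).$$

The region $w\le L$ contributes at most $L\hat a/\sqrt\tau$. For $w>L$,

$$\frac{we^{-w^2/2}}{\sqrt{2\pi}}\le e^{-w^2/8}e^{-w^2/4}\le m^{-2}e^{-(u-z)^2},$$

so this region contributes at most $1/(m\tau)$. As $|u|\le m$,

$$|u\hat a_u|\le\frac{L|u|\hat a}{\sqrt\tau}+\frac1\tau\le\frac\varepsilon2u^2\hat a^2+\frac{9\log m}{\varepsilon\tau}.\tag{4.5}$$

*Step 2: Choice of a level.* We have $\nu([y-1,y+1])\le em$. Together with (4.4), this gives

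$$\int_y^{y+1/m}\big[\hat H(\tau_0,u)-h(u-m^{-3})\big]du\le m\sqrt{\tau_0}+m^{-3}em\le3m^{-2}.$$

Hence there is $x\in[y,y+1/m]$ such that $\hat H(\tau_0,x)\le h(x')+3/m$, where $x'=x-m^{-3}$. Use this bound, $0\le x\le m$, and

$$\hat\Gamma(\tau_0,x)\ge\Gamma(1,x)\ge\Gamma(1,y)+(x-y)h(y).$$

We obtain

$$yh(x')-\hat\phi(\tau_0,x)\ge\Gamma(1,y)-(x-y)\big(h(x')-h(y)\big)-3\ge\Gamma(1,y)-6.\tag{4.6}$$

*Step 3: Time reversal.* The process $\hat\beta_\tau=\beta_{1-\tau}-\beta_1$ is a Brownian motion, and $\hat Y_\tau=Y_{1-\tau}$ solves, path by path,

$$d\xi_\tau=d\hat\beta_\tau+\tfrac12\xi_\tau\,\hat a(\tau,\xi_\tau)\,d\tau.\tag{4.7}$$

Let $\xi$ be the solution of (4.7) with $\xi_{\tau_0}=x$. Let $T$ be the minimum of $\delta$ and the exit time of $\xi$ from $(-1,R)$, and put $E=\{\xi_T=-1\}$. We claim that

$$\mathbb P(Y_1>x')\ge\tfrac12\mathbb P(Y_{1-\tau_0}>x)\ge\tfrac14\mathbb P(E).\tag{4.8}$$

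Both inequalities use $\mathbb P(\sup_{[0,1]}B<1)>\frac12$.

For the first, suppose that $Y_{1-\tau_0}>x$ and $\sup_{\tau\le\tau_0}\hat\beta_\tau<\sqrt{\tau_0}$. These two events are independent. After the last time at which $Y\ge x$, the drift of $Y$ is at least $-Rm/(2\sqrt{1-t})$, by (4.4). Therefore

$$Y_1\ge x-(1+Rm)\sqrt{\tau_0}>x'.$$

For the second, suppose that $E$ occurs and $\sup_{T\le\tau\le1}(\hat\beta_\tau-\hat\beta_T)<1$. By the strong Markov property this has probability at least $\frac12\mathbb P(E)$. Solutions of (4.7) do not cross, so $\hat Y_{\tau_0}\le x$ would imply $\hat Y_T\le-1$. The drift in (4.7) is nonpositive below zero, so $\hat Y$ would then stay negative up to time $1$. This contradicts $\hat Y_1=Y_0=0$. Hence $Y_{1-\tau_0}>x$, and (4.8) follows.

*Step 4: A change of measure.* Define

$$A(\tau,u)=\theta\hat\phi(\tau,u^+)+bu .$$

This function is $C^1$ and is smooth off $\{u=0\}$, and $A_u=\theta u^+\hat a+b$ is locally Lipschitz. Thus Itô's formula applies. Let $\tilde{\mathbb P}$ have density

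$$D=\exp\Big(-\int_{\tau_0}^TA_u\,d\hat\beta-\frac12\int_{\tau_0}^TA_u^2\,d\tau\Big),$$

where the integrands are evaluated along $\xi$ and are bounded.

Under $\tilde{\mathbb P}$, the drift of $\xi$ before $T$ is $\frac12\xi\hat a-A_u\le-b$. We have $x\le R-1$ and $b(\delta-\tau_0)\ge R+1$. Consequently, $E$ occurs whenever the increments from time $\tau_0$ of the driving $\tilde{\mathbb P}$-Brownian motion stay below $1$. Thus $\tilde{\mathbb P}(E)\ge\frac12$.

By Itô's formula,

$$\log D=A(\tau_0,x)-A(T,\xi_T)-\int_{\tau_0}^T\mathcal R(\tau,\xi_\tau)\,d\tau,\qquad\mathcal R=-A_\tau-\tfrac12A_{uu}+\tfrac12A_u(A_u-u\hat a).$$

For $u<0$, (3.5) gives

$$\mathcal R=\tfrac\theta2\hat a(\tau,0)+\tfrac12b(b-u\hat a)\ge0.$$

For $0<u\le R$, (3.5) gives $\hat\phi_\tau+\frac12\hat\phi_{uu}=u\hat a_u$. Hence, by (4.5),

$$\mathcal R=-\theta u\hat a_u+\tfrac12(\theta u\hat a+b)(\varepsilon u\hat a+b)\ge-\frac{18\log m}{\varepsilon\tau}.$$

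On $E$, (4.4) and $n(0)\le M$ give

$$A(T,\xi_T)=-\theta\hat\Gamma(T,0)-b\ge-2M\sqrt\delta-b=-M^{2/3}-b.$$

Since $\mathbb P(E)=\tilde{\mathbb E}[\mathbf 1_E/D]$ and $\log(1/\tau_0)=12\log m$, we conclude that

$$\log\mathbb P(E)\ge-\log2-\theta\hat\phi(\tau_0,x)-bR-M^{2/3}-\frac{216\log^2m}\varepsilon.\tag{4.9}$$

Finally, $K_h(\theta y)\ge\theta yh(x')+\log\mathbb P(Y_1>x')$. Combining this with (4.6), (4.8), (4.9) and $bR=8R(R+1)M^{2/3}$ proves the lemma. ∎

The last lemma adapts the Brownian bridge representation of [4, Lemma 4.3]. Let $\mathbb W^z_{t,y}$ denote expectation for the Brownian bridge $\omega$ from $(t,y)$ to $(1,z)$. Put $k=\frac12a-\frac18y^2a^2$ and

$$w_{\{z\}}(t,y)=q(1-t,z-y)\,e^{-\phi(1,z)/2}\,\mathbb W^z_{t,y}\Big[\exp\int_t^1k(s,\omega_s)\,ds\Big].$$

For an interval $I$ of positive length, put $w_I=\int_Iw_{\{z\}}\,dz$.

**Lemma 4.4.** *The function $p(t,y;z)=e^{\phi(t,y)/2}w_{\{z\}}(t,y)$ is a density of $Y_1$ given $Y_t=y$. There is a Lebesgue null set $\mathcal N$ such that $w_I$ is positive and $C^{1,2}$ on $[0,1)\times\mathbb R$ whenever $I$ is an interval of positive length or $I=\{z\}$ with $z\notin\mathcal N$.*

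We call such sets $I$ *regular*.

*Proof.* By Lemma 4.1, Girsanov's theorem and (3.5), the law $\mathbb Q$ of $Y$ has density

$$\exp\Big(\tfrac12\phi(0,0)-\tfrac12\phi(1,\omega_1)+\int_0^1k(s,\omega_s)\,ds\Big)\tag{4.10}$$

with respect to Wiener measure. The same argument applies from any starting point, which proves the first claim.

As in the proof of Lemma 4.2, $k(s,y)\le\frac12+C(1-s)^{-1/2}$. Also $\phi(1,\cdot)\ge0$. Hence $w_I$ is bounded on $[0,T]\times\mathbb R$ for every $T<1$. By the Markov property of the bridge,

$$w_I(t,y)=\mathbb E\Big[e^{\int_t^Tk(s,y+B_{s-t})ds}\,w_I(T,y+B_{T-t})\Big],\qquad t<T.\tag{4.11}$$

For bounded continuous terminal data, the right side is a classical solution of $w_t+\frac12w_{yy}+kw=0$. By interior Schauder estimates [9, Chapter 3], classical solutions are closed under bounded pointwise convergence. A monotone class argument therefore covers bounded measurable data, so $w_I\in C^{1,2}$.

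For positivity, recall that $\int_0^1\omega_s^2a^2(s,\omega_s)\,ds<\infty$ Wiener-almost surely. The same holds under $\mathbb W^z_{0,0}$ for all $z$ outside a null set $\mathcal N$. This event depends only on the path near time $1$, where all bridges ending at $z$ have equivalent laws. Thus $w_{\{z\}}>0$ everywhere for $z\notin\mathcal N$. ∎

*Proof of Theorem 4.1.* If (3.3) holds, then $K_h=K$, and $\nu\ne0$ because $V$ is nonconstant. Properties 1–3 follow from (3.4), (4.3) and the four lemmata. We prove the criterion in four steps.

*Step 1: Necessity.* For $x\ge0$, apply Lemma 4.2 with $t=1$, $y=\pm(x+1)$ and $\varepsilon=1/(x+1)$. For $x>0$ this gives

$$K(\pm x)\le|\Gamma(1,\pm(x+1))|+C_h+\tfrac12(x+1).$$

Since $\Gamma(1,\cdot)\in\mathcal G$ and $K^*(x)\le\log2+\max\{K(x),K(-x)\}$, we have $K^*\in\mathcal G$.

*Step 2: Bounded values.* Suppose $|V|\le j$, and let $Q$ be its quantile function. As in [4], we use Schauder's theorem. Let $\mathcal D$ be the set of nondecreasing functions bounded by $j$, viewed as a subset of $L^1(e^{-y^2/2}dy)$. It is convex, and it is compact by Helly's theorem.

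For $h\in\mathcal D$, the function $F_h(y)=\mathbb P(Y_1\le y)$ is continuous and strictly increasing, by Lemma 4.1. Define $\mathcal Th=Q\circ F_h\in\mathcal D$. If $h_i\to h$ in $\mathcal D$, then $h_i\to h$ at the continuity points of $h$. Lemma 4.1 then gives $F_{h_i}\to F_h$ pointwise. Hence $\mathcal Th_i\to\mathcal Th$ outside a countable set, and $\mathcal T$ is continuous. A fixed point satisfies $h(Y_1)=Q(F_h(Y_1))\overset d=V$.

*Step 3: An a priori bound.* Now assume $K^*\in\mathcal G$. Let $h_j$ be a solution for $V_j=(V\wedge j)\vee(-j)$, and index the associated objects by $j$. Then $K_{h_j}\le K^*$. Lemma 4.3 with $\varepsilon=1/(1+|y|)$, together with (4.3), gives

$$0\le\bar\Gamma_j(y)\le2K^*(|y|+1)+C(1+|y|)^5M_j^{2/3},\tag{4.12}$$

where $C$ is absolute. Integrating by parts twice,

$$M_j-1=\tfrac12\int(z^2-1)e^{-z^2/2}\,\bar\Gamma_j(z)\,dz\le\int z^2e^{-z^2/2}K^*(|z|+1)\,dz+C'M_j^{2/3}.$$

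Each $M_j$ is finite, so $\sup_jM_j<\infty$.

Choose $r$ with $\mathbb P(2\sup|\beta|>r)<\frac12$ and $\mathbb P(|V|>r)<\frac12$. By Lemma 4.1 and (3.3), there is a point $|y_j|\le r$ with $|h_j(y_j)|\le r$. Then (3.6) gives

$$|h_j(y)|\le r+\bar\Gamma_j(|y|+r+1).$$

By (4.12), the right side is bounded by a single function in $\mathcal G$.

*Step 4: Passage to the limit.* By Helly's theorem, a subsequence of $(h_j)$ converges to some $h\in\mathcal M$ at its continuity points. By Lemma 4.1, $Y_1^j\to Y_1$, and $Y_1$ is almost surely a continuity point of $h$. Monotonicity gives $h_j(Y_1^j)\to h(Y_1)$ almost surely. Since $h_j(Y_1^j)\overset d=V_j$, (3.3) follows. ∎

**Corollary 4.1.** *The system (3.1)–(3.3) is solvable if $\ell>\sqrt2$ and is not solvable if $\ell<\sqrt2$. In the original units the threshold is $\sqrt2\rho\sigma/N$.*

*Proof.* Suppose $\sqrt2<\lambda<\ell$, and put $v_y=\exp((y+1)^2/\lambda^2)$. For large $y$ and $v\ge v_y$, we have $\mathbb P(|V|>v)\le e^{-(y+1)v}$. Thus $\mathbb Ee^{y|V|}\le e^{yv_y}+y$, and $K^*\in\mathcal G$.

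Suppose $\ell<\lambda<\sqrt2$. There are $v_i\to\infty$ such that $\mathbb P(|V|>v_i)\ge e^{-y_iv_i}$, where $y_i=\lambda\sqrt{\log v_i}$. Then $K^*(y)\ge v_i$ for $y\ge y_i+1$. Hence

$$\int K^*(y)e^{-y^2/2}dy\ge\exp\big(y_i^2/\lambda^2-(y_i+2)^2/2\big)\to\infty.\qquad∎$$

## 5. Construction of the equilibrium

As in [4], the insider uses a bridge strategy. When $v$ is an atom of $\mu$, she conditions the demand to end in an interval, so no randomisation is needed.

Fix $h\in\mathcal M$ and a regular set $I$. Let $\mathbb W^I$ be Wiener measure conditioned on $\omega_1\in I$. Let $\mathbb Q^I\ll\mathbb W^I$ be the probability measure with density proportional to (4.10). These measures are the conditional laws of $\mathbb Q$ given $\omega_1\in I$.

**Theorem 5.1.** *The equation*

$$dY_t=dB_t+\partial_y\log w_I(t,Y_t)\,dt,\qquad Y_0=0,\tag{5.1}$$

*has a unique strong solution on $[0,1)$. It extends continuously to $[0,1]$ and has law $\mathbb Q^I$, and $X^I=Y-B$ is a strategy.*

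*Proof.* By (4.10) and the Markov property, the density of $\mathbb Q^I$ with respect to Wiener measure up to time $t<1$ is

$$e^{\int_0^tk(s,\omega_s)ds}\,w_I(t,\omega_t)/w_I(0,0).$$

By Lemma 4.4 and Girsanov's theorem, the canonical process solves (5.1) under $\mathbb Q^I$. The drift is locally Lipschitz, so solutions are pathwise unique and are adapted functions of the driving path. This gives the strong solution and its law.

The canonical process is a semimartingale on the closed interval $[0,1]$ under $\mathbb W^I$, and hence under $\mathbb Q^I$. Its finite variation part is the drift in (5.1). That drift is therefore absolutely integrable on $[0,1]$. ∎

**Theorem 5.2.** *A local equilibrium exists if and only if $K\in\mathcal G$. More precisely, a pricing rule belongs to a local equilibrium if and only if it belongs to a solution of (3.1)–(3.3). In every local equilibrium, $Y$ solves (3.2) in its own filtration and $S_{1-}=V$.*

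*Proof.* Suppose $H$ belongs to a solution, with boundary function $h$. By (3.3) and Lemma 4.1, $I_v=\{z:h(z)=v\}$ is regular for $\mu$-almost every $v$. Moreover, $\mathbb Q^{I_v}$ is the conditional law of $\mathbb Q$ given $h(\omega_1)=v$.

Let the insider use $X^{I_V}$. The drift in (5.1) is jointly measurable in $(v,t,y)$, so this is a strategy. The total demand has law $\int\mathbb Q^{I_v}\mu(dv)=\mathbb Q$ and satisfies $h(Y_1)=V$. By Lemma 4.2, $\mathbb E^v\int_0^1S_t^2dt<\infty$ for almost every $v$. Proposition 3.2 gives admissibility and optimality, with finite value. In its own filtration $Y$ solves (3.2), so

$$-U(G_t)=\exp\big(Z_t-\tfrac12\langle Z\rangle_t\big)\tag{5.2}$$

is a local martingale. Thus we have a local equilibrium.

Conversely, let $(H,X)$ be a local equilibrium. By Proposition 3.1, $H$ is the heat extension of some $h\in\mathcal M$, and $Y$ solves (3.2). By Lemma 4.2, $\int_0^1S_t^2dt$ has finite expectation under $\mathbb Q^{\{z\}}$ for almost every $z$. For such $z$, Proposition 3.2 shows that $X^{\{z\}}$ is admissible and earns $\Gamma(0,0)+vz-\Gamma(1,z)$.

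The optimal value is finite and is at least the supremum of these quantities. By Proposition 3.2 again, $Y_1$ must maximise $Vz-\Gamma(1,z)$ almost surely. Since $h$ is almost surely continuous at $Y_1$, this means $V=h(Y_1)=S_{1-}$. In particular, (3.3) holds. Theorem 4.1 completes the proof. ∎

It follows that $G$ has no jump at time $1$. It remains to decide when (5.2) is a true martingale.

**Theorem 5.3.** *Suppose $K(y)=O(y^2\log|y|)$ as $|y|\to\infty$. Then an equilibrium exists, every local equilibrium is an equilibrium, and its pricing rule has polynomial growth. This applies in particular to every sub-Gaussian $V$.*

*Proof.* Local equilibria exist by Theorem 5.2. Fix one. By (4.2), the process (5.2) is bounded until $Y$ leaves $(-R,R)$. Apply Girsanov's theorem up to that time and let $R\to\infty$. This shows that $-\mathbb E[U(G_1)]$ is the probability that the solution of

$$d\tilde Y_t=d\beta_t+\tfrac12\tilde Y_t\,a(t,\tilde Y_t)\,dt,\qquad\tilde Y_0=0,\tag{5.3}$$

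remains bounded on $[0,1)$. So $U(G)$ is a martingale if and only if (5.3) does not explode.

By (4.1) and (3.6), $h$ has polynomial growth, and hence so do $H$ and $m$. Lemma 4.3 with $\varepsilon=1$ now gives $\bar\Gamma(R)=O(R^2\log R)$. By (3.6),

$$\nu([-R,R])=O(R\log R).$$

Fix a path of $\beta$. Put $c=1+\sup|\beta|$ and $a^*(u)=\sup_{|x|\le c}a(0,u+x)$. Then $a^*$ is at most the convolution of $\nu$ with a kernel of Gaussian decay, so $\int_{-R}^Ra^*=O(R\log R)$. By the Cauchy–Schwarz inequality, for large $R$,

$$\int_R^{2R}\frac{du}{(u+c)(1+a^*(u))}\ge\frac{c'}{\log R},$$

with $c'>0$ independent of $R$. The same holds on the negative half-line. Summing over dyadic $R$ shows that

$$\Psi(x)=\int_0^x\frac{du}{(|u|+c)(1+a^*(u))}$$

tends to $\pm\infty$ as $x\to\pm\infty$. By (3.4) and (5.3),

$$\Big|\frac d{dt}\Psi(\tilde Y_t-\beta_t)\Big|\le\frac1{2\sqrt{1-t}}.$$

Hence $\tilde Y$ remains bounded. ∎

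The growth condition cannot be dropped. Suppose that, for some $p>1$ and $c>0$,

$$a(t,y)\ge c\log^py\qquad\text{for }t\le\tfrac12\text{ and all large }y.\tag{5.4}$$

With positive probability, $\tilde Y$ reaches a prescribed level $y_0$ at a time $T\le\frac14$, and $\beta_t-\beta_T>-1$ afterwards. On this event $x_t=\tilde Y_t-(\beta_t-\beta_T)-1$ satisfies $\dot x\ge\frac c2x\log^px$. It blows up before time $\frac12$ if $y_0$ is large. Thus (5.4) makes $U(G)$ a strict local martingale.

**Example 5.1.** Let $h(y)=y\log^p(e+|y|)$ with $p>1$, and let $V$ have the law of $h(Y_1)$, where $Y$ solves (3.2). Lemma 4.2 gives $K(y)=O(y^2\log^p|y|)$. Since $h'(y)\ge\log^p(e+|y|)$, we have $a(t,y)\ge\frac12\log^p(e+|y|)$, so (5.4) holds. The resulting local equilibrium is not an equilibrium. The power of the logarithm in Theorem 5.3 is therefore optimal.

**Example 5.2.** Let $V$ be Poisson with mean $\lambda$ in the original units. After normalisation, $K(y)=\lambda(e^{\kappa y}-1)$, which lies in $\mathcal G$. Hence local equilibria exist. In any of them, (4.1) with $\varepsilon=e^{-\kappa y/2}$ gives

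$$\Gamma(1,y)=K(y)+O(y^4e^{\kappa y/2}),\qquad y\to\infty .$$

For large $y$ it follows that

$$\nu([y-1,y+1])\ge\Gamma(1,y+1)-2\Gamma(1,y)+\Gamma(1,y-1)\ge ce^{\kappa y}.$$

By (3.4), condition (5.4) holds. Therefore this market has no equilibrium.

## 6. Conclusion and further remarks

Condition (1.4) replaces all the hypotheses on $V$ in the main theorem of [4], and it cannot be weakened. Estimate (4.1) explains its form. Up to a small dilation and a polynomial error, the integrated terminal pricing rule is the cumulant generating function of $V$. Condition (1.4) is what this function needs in order to serve as terminal data for the heat equation.

The lognormal law, which poses no difficulty under risk neutrality [1], admits no Markovian equilibrium for any $\rho>0$. For tails with $0<\ell<\infty$, local equilibria exist when $\rho\sigma/N<\ell/\sqrt2$ and do not exist when $\rho\sigma/N>\ell/\sqrt2$.

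Two questions are not settled here. We do not know whether the solution of (1.1)–(1.3) is unique, even for bounded $V$. Also, the true martingale property is characterised by the nonexplosion of (5.3), and our condition for it is optimal on the scale $y^2\log^p|y|$, but we have no necessary and sufficient condition for it in terms of $\mu$ alone.

## References

[1] Back, K. (1992). Insider trading in continuous time. *Rev. Financ. Stud.* **5** 387–409.

[2] Back, K., Cocquemas, F., Ekren, I. and Lioui, A. (2021). Optimal transport and risk aversion in Kyle's model of informed trading. arXiv:2006.09518.

[3] Bose, S. and Ekren, I. (2020). Kyle–Back models with risk aversion and non-Gaussian beliefs. arXiv:2008.06377.

[4] Çetin, U. and Danilova, A. (2016). Markovian Nash equilibrium in financial markets with asymmetric information and related forward–backward systems. *Ann. Appl. Probab.* **26** 1996–2029.

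[5] Çetin, U. and Danilova, A. (2013). Risk aversion of market makers and asymmetric information. Talk at *Advanced Methods in Mathematical Finance*, Angers.

[6] Çetin, U. and Danilova, A. (2021). On pricing rules and optimal strategies in general Kyle–Back models. *SIAM J. Control Optim.* **59**.

[7] Cho, K.-H. (2003). Continuous auctions and insider trading: uniqueness and risk aversion. *Finance Stoch.* **7** 47–71.

[8] Corcuera, J. M. and Di Nunno, G. (2020). Path-dependent Kyle equilibrium model. arXiv:2006.06395.

[9] Friedman, A. (1964). *Partial Differential Equations of Parabolic Type.* Prentice-Hall.

[10] Garsia, A. M., Rodemich, E. and Rumsey, H. (1970). A real variable lemma and the continuity of paths of some Gaussian processes. *Indiana Univ. Math. J.* **20** 565–578.

[11] Hamilton, R. S. (1993). A matrix Harnack estimate for the heat equation. *Comm. Anal. Geom.* **1** 113–126.

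[12] Kyle, A. S. (1985). Continuous auctions and insider trading. *Econometrica* **53** 1315–1335.

[13] Liptser, R. S. and Shiryaev, A. N. (2001). *Statistics of Random Processes I*, 2nd ed. Springer.

[14] Protter, P. E. (2005). *Stochastic Integration and Differential Equations*, 2nd ed. Springer.

[15] Siegmund, D. (1976). The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. *Ann. Probab.* **4** 914–924.

[16] Subrahmanyam, A. (1991). Risk aversion, market liquidity, and price efficiency. *Rev. Financ. Stud.* **4** 417–441.

[17] Widder, D. V. (1944). Positive temperatures on an infinite rod. *Trans. Amer. Math. Soc.* **55** 85–95.
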